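\documentclass[twoside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Minkowski measurability of planar self-similar sets]{Minkowski measurability and fault lines for planar self-similar sets with finite rotation group}
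\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lapidus' conjecture for planar self-similar sets which have a finite rotation group and a feasible open set with finitely many components: such a set of non-integer dimension is Minkowski measurable if and only if it is nonlattice. No convexity, finite type or tube formula hypothesis is needed, and the set may have straight sides along which its pieces meet in infinitely many ways. In the lattice situation we show that the periodic factor of the parallel volume is never of class $\mathcal C^4$. Consequently, the first and second fractal curvature measures do not exist and there are infinitely many principal complex dimensions. The main step is an entropy argument which traces exponential growth of the number of relative positions of neighbouring pieces back to sliding along straight lines.
\end{abstract}
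\maketitle

\section{Brief Introduction}

The Minkowski content is the leading coefficient in the asymptotics of the volume of the small parallel neighbourhoods of a set. It governs the second term in the eigenvalue asymptotics of fractal strings \cite{LP}, and it is the total mass of the top order member of Winter's family of fractal curvature measures \cite{Win}. Lapidus \cite[Conjecture 3]{Lap} conjectured that, for self-similar sets satisfying the open set condition, its existence is decided by the contraction ratios alone. In the form given in \cite{KPW}, the conjecture says that such a set of non-integer dimension is Minkowski measurable if and only if it is nonlattice.

Gatzouras \cite{Gat} proved measurability in the nonlattice case in every dimension, following work of Lapidus and of Falconer \cite{Fal} on the line. For lattice subsets of the line, non-measurability was obtained in \cite{LvF} and \cite{KK} for a connected feasible open set, and by Kombrink and Winter \cite{KW} in general. Kesseb\"ohmer and Kombrink \cite{KK} also found Minkowski measurable lattice self-conformal sets, which shows that the oscillations produced by a lattice system can cancel.

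In higher dimensions, cancellation has been excluded when a part of the parallel volume can be computed. It is assumed to be polynomial in \cite{DKO,LPW} and piecewise polynomial in \cite{KPW}. Freiberg and Lippold \cite{FL1,FL2} treat families of planar Cantor dusts and $n$-flake dusts, the latter by locating a point at which the parallel volume is not twice differentiable. For a general planar set there are two obstacles. The singularities of the parallel volume come with both signs. Moreover, the open set condition allows the number of relative positions of neighbouring pieces to grow exponentially with their level. In this paper we overcome both for systems with a finite rotation group and a feasible open set which is connected, as in \cite{LvF,KK}, or has finitely many components.

Section \ref{sec:results} contains the statements and an outline of the method. Section \ref{sec:prelim} collects the geometric and combinatorial tools. In Section \ref{sec:growth} we bound the number of local shapes of the distance function, and in Section \ref{sec:proofs} we deduce the main results from this bound.

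\section{Main Results}\label{sec:results}

Let $\Phi:=\{\phi_1,\dots,\phi_N\}$, $N\ge2$, be a system of contracting similarities of $\R^2$ with ratios $r_1,\dots,r_N$ and nonempty compact invariant set $F$. A \emph{feasible open set} is a nonempty bounded open set $O$ such that the sets $\phi_iO$ are pairwise disjoint subsets of $O$. If one exists, the Minkowski dimension $\delta$ of $F$ is given by $\sum_i r_i^\delta=1$. The \emph{rotation group} $\mathcal G$ is the subgroup of $\mathrm O(2)$ generated by the orthogonal parts of the $\phi_i$; it may contain reflections. We put $d(x):=\dist(x,F)$ and $F_\e:=\{d\le\e\}$, and we write $V(\e)$ for the area of $F_\e$.

\begin{defn}
The set $F$ is \emph{Minkowski measurable} if $\e^{\delta-2}V(\e)$ has a positive and finite limit as $\e\to0$. The system $\Phi$ is \emph{lattice} with \emph{base} $\lambda>1$ if $r_i=\lambda^{-k_i}$ with positive integers $k_i$ whose greatest common divisor is $1$. If there is no such $\lambda$, it is \emph{nonlattice}.
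\end{defn}

\begin{thm}[Planar Self-Similar Sets -- Minkowski Content]\label{thm:main}
Assume that $\Phi$ has a finite rotation group and a feasible open set with finitely many connected components, and that $\delta$ is not an integer. Then $F$ is Minkowski measurable if and only if $\Phi$ is nonlattice.
\end{thm}

The nonlattice half is Gatzouras' theorem. The lattice half follows from a stronger statement, of which Part (i) is standard renewal theory.

\begin{thm}[Lattice Sets -- Oscillation]\label{thm:osc}
Under the conditions of Theorem \ref{thm:main}, let $\Phi$ be lattice with base $\lambda$.
\begin{enumerate}
\item There are a $\gamma>0$ and a positive continuous function $p$ of period $\ln\lambda$ such that
\begin{equation}\label{eq:asym}
V(\e)=\e^{2-\delta}\big(p(\ln\e)+O(\e^\gamma)\big)\qquad(\e\to0).
\end{equation}
\item The function $p$ is not of class $\mathcal C^4$. In particular, it is not constant.
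\end{enumerate}
\end{thm}

The \emph{second} and \emph{first fractal curvature measures} of $F$ are the weak limits of $\e^{\delta-2}\mathcal H^2(F_\e\cap\cdot)$ and of $\e^{\delta-1}\mathcal H^1(\partial F_\e\cap\cdot)/2$, see \cite{Win}. The \emph{principal complex dimensions} of $F$ are the poles on the line $\operatorname{Re}s=\delta$ of the meromorphic continuation of $\int_0^1\e^{s-3}V(\e)\dd\e$, see \cite{LRZ}.

\begin{cor}[Lattice Sets -- Curvature Measures and Complex Dimensions]\label{cor}
Under the conditions of Theorem \ref{thm:osc}, neither the first nor the second fractal curvature measure of $F$ exists, and $F$ has infinitely many principal complex dimensions.
\end{cor}

\begin{example}
The hypothesis on the open set holds under the strong separation condition, since a small open parallel neighbourhood of $F$ is then feasible. Both geometric hypotheses hold for the Koch curve, for all $n$-flakes and $n$-flake dusts, and for every pattern of subsquares of an $n\times n$ grid, with an arbitrary symmetry applied in each subsquare. They continue to hold when the subsquares are moved within their rows by arbitrary real amounts without overlapping, or when the square is replaced by any bounded domain containing disjoint smaller copies of itself which are turned through rational multiples of $\pi$.
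\end{example}

\begin{rmk}
Theorem \ref{thm:main} does not settle the whole conjecture. We prove nothing about infinite rotation groups, about systems all of whose feasible open sets have infinitely many components, or about ambient dimensions above two.
\end{rmk}

The proof of Part (ii) of Theorem \ref{thm:osc} is by contradiction and has three steps. First, if $p$ is smooth, then $F$ has no \emph{necks}, that is, no local minima of the distance between two of its parts. This is a planar counterpart of the argument with one-sided derivatives in \cite{KW}, and it rests on the concavity property of parallel volumes studied in \cite{Sta}.

Second, in the absence of necks, the distance function has only $\ee^{o(n)}$ local shapes at scale $\lambda^{-n}$. This is the main step. We measure growth by an entropy of sums, in the spirit of \cite{Gar,Hoc}. We then add up many small discrepancies to obtain a whole line of admissible positions, an idea used in \cite{FHOR} for systems without the weak separation property. The conclusion is analogous to Kenyon's theorem on fault lines of planar tilings \cite{Ken}. Sliding is not impossible. However, a fault line without necks is covered by $F$ from one side, and therefore the distance function does not see the amount of sliding.

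Third, there are consequently short intervals of radii on which all sizeable corners of $F_\e$ evolve by one of three explicit laws. These laws force a differential inequality of order four which no smooth periodic function satisfies.

\section{Preliminaries}\label{sec:prelim}

From now on $\Phi$ is as in Theorem \ref{thm:osc}, and $O$ is a feasible open set with finitely many components. We normalise so that $0\in F$ and $\diam F=1$. The letters $c$ and $C$, when used in estimates, denote positive constants which may change from line to line.

\subsection{Pieces and the Renewal Equation}

For a finite word $\om$ over $\{1,\dots,N\}$ let $\phi_\om$ be the corresponding composition and $r_\om$ its ratio. Let $W_n$ be the set of words with $r_\om\le\lambda^{-n}$ which have no proper prefix with this property. For $\om\in W_n$ we call $\phi_\om F$ a \emph{piece of level $n$} and $\phi_\om O$ its \emph{cell}. The normalised linear part $\lambda^nD\phi_\om$ lies in the finite set
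\[
\mathcal L:=\{\lambda^{-j}g\mid 0\le j<\max_ik_i,\ g\in\mathcal G\}.
\]
The \emph{successors} of $\om$ in $W_{n+1}$ are the words $\om i$ if $r_\om=\lambda^{-n}$, and $\om$ itself otherwise. Cells of one level are disjoint, and each piece lies in the closure of its cell. Hence a disc of radius $\rho\lambda^{-n}$ meets a number of pieces of level $n$ which is bounded in terms of $\rho$. We also call $LO+b$ the cell of $LF+b$, for $L\in\mathcal L$ and $b\in\R^2$.

By Schief's theorem \cite{Sch} there is a feasible open set $U$ with $U\cap F\ne\varnothing$; it may differ from $O$. Fix a word $\kappa$ such that the closed $3r_\kappa$-neighbourhood of $\phi_\kappa F$ lies in $U$. Replacing $\kappa$ by a power, we may assume that its orthogonal part is the identity. Call $\om\in W_n$ \emph{inner} if its prefix in $W_{\lfloor n/2\rfloor}$ contains $\kappa$ as a subword which starts after the first letter. Under the Bernoulli measure with weights $r_i^\delta$, the probability of avoiding $\kappa$ decays exponentially. Hence, for some $\gamma>0$,
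\begin{equation}\label{eq:inner}
\#\{\om\in W_n\mid\om\text{ is not inner}\}\le C\lambda^{(\delta-\gamma)n}.
\end{equation}

\begin{proof}[Proof of Part (i) of Theorem \ref{thm:osc}]
An inner piece of level $n$ with first letter $i$ has a $c\lambda^{-n/2}$-neighbourhood inside $\phi_iU$, and this set misses $\phi_jF$ for $j\neq i$. By \eqref{eq:inner}, the overlaps of the $\e$-neighbourhoods of the sets $\phi_iF$ thus have area $O(\e^{2-\delta+\gamma})$. So $f(t):=\ee^{(\delta-2)t}V(\ee^t)$ satisfies
\[
f(t)=\sum_ir_i^\delta f(t+k_i\ln\lambda)+O(\ee^{\gamma t})\qquad(t\to-\infty).
\]
The only zero of $1-\sum_ir_i^\delta z^{k_i}$ in the closed unit disc is the simple zero $z=1$. Taking generating functions, we see that $f(t-n\ln\lambda)$ converges exponentially fast, uniformly for $t\in[0,\ln\lambda]$. This gives \eqref{eq:asym} after decreasing $\gamma$. The limit is positive because the cells of level $n$ are disjoint and lie within $C\lambda^{-n}$ of $F$.
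\end{proof}

We write $V_0(r):=r^{2-\delta}p(\ln r)$.

\subsection{Necks}

The \emph{feet} of a point outside a closed set are its nearest points in that set.

\begin{defn}
A \emph{neck} is a pair of distinct points $x,y\in F$ such that $(x,y)$ is a local minimum of $|x'-y'|$ on $F\times F$, and such that the closed disc with diameter $[x,y]$ lies in $U$ and meets $F$ only in $x$ and $y$.
\end{defn}

\begin{lem}\label{lem:neck}
If $p\in\mathcal C^2$, then $F$ has no neck.
\end{lem}

\begin{proof}
The function $|w|^2-d(w)^2$ is convex, so its distributional Laplacian $m$ is a positive measure which dominates each second directional derivative. Since $|\nabla d|=1$ almost everywhere off $F$, we have
\begin{equation}\label{eq:lap}
\int\psi(d)\dd m=\int_0^\infty\big(4\psi(r)+2r\psi'(r)\big)\dd V(r)\qquad\text{for }\psi\in\mathcal C_c^\infty(0,\infty).
\end{equation}

Suppose that there is a neck, and choose coordinates with $x=(-a,0)$ and $y=(a,0)$. Near the origin $d=\min(d_1,d_2)$, where $d_1$ and $d_2$ are the distances to the parts of $F$ near $x$ and near $y$, and $d_1+d_2\ge2a$. For small $h>0$ let $Q:=[-3ah,3ah]\times[-a\sqrt h,a\sqrt h]$, and consider a horizontal segment across $Q$ with coordinate $t$. At $t=-ah$ we have $d_1<a$, and at $t=ah$ we have $d_2<a$. Hence $d_1=d_2\ge a$ at some point in between. At $t=\pm3ah$ we have $d^2\le a^2(1-4h)$. Thus $d^2$ has a difference quotient at least $a$, followed by one at most $-a$. Integrating over the segments gives $m(Q)\ge4a^2\sqrt h$. Moreover, $|d-a|\le4ah$ on $Q$.

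For infinitely many $n$ there are at least $c\lambda^{\delta n}$ words with $r_\om=\lambda^{-n}$. The sets $\phi_\om U$ are disjoint and $F\cap\phi_\om U=\phi_\om(F\cap U)$, so each contains an exact copy of this picture. Put $\e:=a\lambda^{-n}$ and $\psi(r):=\psi_0((r/\e-1)/h)$, where $\psi_0\ge0$ is a fixed test function equal to $1$ on $[-4,4]$. The left side of \eqref{eq:lap} is at least $c\sqrt h\,\e^{2-\delta}$. On the right side, replacing $V$ by $V_0$ causes an error $o(\e^{2-\delta})$ for fixed $h$. After an integration by parts, the main term is at most $Ch\e^{2-\delta}$. For small $h$ this is a contradiction.
\end{proof}

\begin{lem}\label{lem:comp}
If $F$ has no neck, then $1<\delta<2$ and $F_\e$ has $o(\e^{-\delta})$ connected components.
\end{lem}

\begin{proof}
Let $X$ be open and closed in $F$ and meet $\phi_{\om\kappa}F$. If $\diam X<r_{\om\kappa}$, then $X$ does not contain $\phi_{\om\kappa}F$, and a closest pair between $X$ and $F\setminus X$ is a neck. So $\diam X\ge r_{\om\kappa}$. In particular $F$ is not totally disconnected. Hence $\delta\ge1$, and $1<\delta<2$ as $\delta$ is not an integer.

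Let $\lambda^{-n}\le\e<\lambda^{1-n}$. Every component of $F_\e$ contains a piece of level $n$. If it contains an inner piece, then it has diameter at least $c\e^{1/2}$, and therefore area at least $c\e^{3/2}$. There are $O(\e^{1/2-\delta})$ such components, and $O(\e^{\gamma-\delta})$ others by \eqref{eq:inner}.
\end{proof}

Closed sets will be said to converge if they converge locally in the Hausdorff sense, that is, in the sense of Kuratowski. A pair $(X,Y)$ of closed sets is \emph{realisable} in an open disc $\Delta$ if there are closed sets $X_m\to X$ and $Y_m\to Y$ and similarities $h_m$ with
\[
(X_m\cup Y_m)\cap\Delta=h_m(F)\cap\Delta\subseteq h_m(\phi_\kappa F).
\]

\begin{lem}\label{lem:gap}
Assume that $F$ has no neck. Let $X,Y$ be closed, let $q\in X\cap Y$, let $\ell=q+\R w$ be a line and let $\Delta$ be an open disc about $q$. Suppose that $X\cap\Delta$ and $Y\cap\Delta$ lie in opposite closed half-planes bounded by $\ell$, and that
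\[
X\cap\ell\cap\Delta\subseteq q+[0,\infty)w,\qquad Y\cap\ell\cap\Delta\subseteq q-[0,\infty)w.
\]
Then $(X,Y-tw)$ is not realisable in $\Delta$ for all sufficiently small $t>0$.
\end{lem}

\begin{proof}
Let $\Delta'$ be the closed concentric disc of half the radius. For small $t>0$, the sets $X\cap\Delta'$ and $(Y-tw)\cap\Delta'$ are disjoint and have distance at most $t|w|$. All pairs in them at distance at most $t|w|$ tend to $(q,q)$ as $t\to0$, because $X\cap Y\cap\Delta=\{q\}$. If the pair were realisable, then for large $m$ the sets $X_m\cap\Delta'$ and $Y_m\cap\Delta'$ would be disjoint and have a closest pair near $(q,q)$. Its preimage under $h_m$ would be a neck.
\end{proof}

\subsection{Faces}

Here we assume $\delta>1$, so that $F$ does not lie in a line. A \emph{face} of a compact set is its intersection with a supporting line. We say that $F$ has a \emph{straight side} if some face of $F$ contains a nondegenerate segment. For a closed subset $Z$ of a line, $\partial Z$ denotes its boundary in that line. Part (i) of the next lemma is well known; compare \cite{SW}.

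\begin{lem}\label{lem:faces}
\begin{enumerate}
\item The convex hull of $F$ is a polygon.
\item For every $\rho>0$ there is an $m$ such that each foot in $F$ of a point at distance at least $\rho$ lies on a face of a piece of level $m$.
\item There is an $s\in(0,1)$ such that, for every face $Z$ of $F$ and every $t\in(0,1)$, the set $\partial Z$ is covered by $Ct^{-s}$ intervals of length $t$.
\item If $F$ has a straight side, then $\lambda$ is algebraic.
\end{enumerate}
\end{lem}

We denote by $\mathcal E$ the finite set of unit normals, of both signs, to the sides of the polygons $g(\conv F)$, $g\in\mathcal G$.

\begin{proof}
(i) For each direction in an orbit $\mathcal Ge$, choose a letter $i$ such that $\phi_iF$ contains a point of $F$ which is extreme in that direction. Iterating these choices yields a point which is extreme in the direction $e$ and whose code has preperiod and period at most $\#\mathcal G$. There are only finitely many such points.

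(ii) Let $x$ be the foot and $u$ the unit vector from $x$ towards the point. Then $\langle y-x,u\rangle\le|y-x|^2/(2\rho)$ for all $y\in F$. Take nested pieces $P_n\ni x$ of level $n$ and put $H_n(e):=\lambda^n\max_{y\in P_n}\langle y-x,e\rangle$. This is a $1$-Lipschitz function of the unit vector $e$ with values in $[0,1]$, and $H_n(u)\le\lambda^{-n}/(2\rho)$. For $e\in\mathcal E$, the numbers $H_n(e)-\lambda^{-1}H_{n+1}(e)$ belong to a fixed finite subset of $[0,\infty)$. Choose $g>0$ not exceeding any of its positive elements.

If $|u-e|\le g/2$ for some $e\in\mathcal E$, then $H_n(e)<g$ for $n\ge m$, where $m$ depends only on $\rho$. Hence $H_{n+1}(e)=\lambda H_n(e)$ for $n\ge m$, and boundedness forces $H_m(e)=0$. Otherwise, the vertex $x_n$ of $\conv P_n$ which is extreme in the direction $u$ satisfies $\lambda^n|x-x_n|\le CH_n(u)$. The numbers $\lambda^n|x_n-x_{n+1}|$ belong to a fixed finite set, so they vanish for $n\ge m$ if $m$ is large. Thus $x=x_m$.

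(iii) Let $J$ be an interval of length $\lambda^{-n}$ in the supporting line. On $J$, the set $Z$ is the union of boundedly many faces of pieces of level $n$. After magnification by $\lambda^n$, each of them is congruent to one of finitely many compact sets $Z'$. Since $\partial Z'$ is compact and nowhere dense, for every $a>0$ there is an $a'>0$ such that each interval of length $a$ contains one of length $a'$ which is inside $Z'$ or disjoint from $Z'$. Applying this to the faces one after another, we find a subinterval of $J$ of length $c|J|$ which misses $\partial Z$. So $\partial Z$ is porous, and iteration gives the covering bound.

(iv) Let $a_n$ be the number of pieces of level $n$ which meet the supporting line of a straight side. Then $c\lambda^n\le a_n\le C\lambda^n$. Which successors of such a piece meet the line depends only on its normalised linear part. So $(a_n)$ satisfies a linear recurrence with integer coefficients, and $\lambda$ is the modulus of one of its characteristic roots.
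\end{proof}

\subsection{Separation and Counting}

\begin{lem}\label{lem:sep}
Let $O_1,O_2\subseteq\R^2$ be open sets with finitely many components, and let $w\ne0$ satisfy $O_1\cap(O_2+tw)=\varnothing$ for all $t\in\R$. Then $\overline{O_1}\cap\overline{O_2}$ meets only finitely many lines parallel to $w$. Within a strip about each of them, $O_1$ and $O_2$ lie on opposite sides of the line.
\end{lem}

\begin{proof}
The projections of $O_1$ and $O_2$ along $w$ are disjoint finite unions of open intervals.
\end{proof}

The \emph{scale} of a vector $w\ne0$ is the integer $j$ with $\lambda^{-j-1}<|w|\le\lambda^{-j}$. For a point $v$ of a finite set $K\subset\R^2$, let $D(v,K)$ be the number of different scales of the vectors $v'-v$ with $v'\in K\setminus\{v\}$. For a linear functional $f$, let $D^f(v,K)$ be the number of different scales of those among them which satisfy $f(v'-v)\le0$.

\begin{lem}\label{lem:count}
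\begin{enumerate}
\item At most $C^{b+1}$ points $v\in K$ satisfy $D(v,K)\le b$.
\item If the scales of all nonzero differences in $K$ lie in a set $J$, then at most $\sum_{i\le b}\binom{\#J}{i}C^i$ points $v\in K$ satisfy $D^f(v,K)\le b$.
\item If $\lambda$ is algebraic and $B\subset\R^2$ is finite, then the nonzero vectors $\sum_{j<k}\lambda^jb_j$ with $b_j\in B$ have $O(k)$ different scales.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Build a tree with root $K$ by splitting each set of diameter $a>0$ into at most $C$ parts of diameter less than $a/(2\lambda)$. Every point of a set of diameter $a$ has a partner in it at a distance between $a/2$ and $a$. So the leaf $\{v\}$ has depth at most $D(v,K)$.

(ii) Let $v_1$ minimise $f$ on $K$, ties being broken by a fixed rule. If $v\ne v_1$, record the scale $j_1$ of $v_1-v$, and record the square containing $v$ in a fixed grid of squares of diameter $\lambda^{-j_1-1}$. Given $j_1$, there are at most $C$ possible squares. Repeat with the part of $K$ in this square. The recorded scales increase strictly and are all counted by $D^f(v,K)$, and the record determines $v$.

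(iii) From a fixed proportion of the scales we can choose vectors, say $m$ of them, each at least three times as long as the next. Their $2^m$ subset sums are distinct. Each has the form $\sum_{b\in B}P_b(\lambda)b$, with integer polynomials $P_b$ of degree less than $k$ and coefficients in $[0,m]$. Choose $q\in\mathbb N$ such that $q\lambda$ is an algebraic integer. The coordinates of $q^kP_b(\lambda)$ in a basis of $\mathbb Z[q\lambda]$ are integers of size at most $mC^k$. Thus $2^m\le(mC^k)^C$, and so $m=O(k)$.
\end{proof}

\section{Local Shapes of the Distance Function}\label{sec:growth}

Throughout this section we assume that $F$ has no neck. Our aim is the following statement.

\begin{prop}\label{prop:models}
There are families $\mathcal Y_n$ with $\#\mathcal Y_n\le\ee^{o(n)}$, whose members are unions of at most $C$ lines and sets $LF+b$ with $L\in\mathcal L$, which have the following property. If the set of feet of $z\notin F$ has diameter in $[\lambda^{-n},\lambda^{1-n})$, then there are $Y\in\mathcal Y_n$ and $b\in\R^2$ such that $d(x)=\lambda^{-n}\dist(\lambda^nx+b,Y)$ for all $x$ near $z$.
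\end{prop}

\subsection{Types, Triple Points and Screens}

A \emph{pair} of level $n$ consists of two distinct words $\om,\om'\in W_n$. Its \emph{type} is
\[
\tau=(L,M,v):=\big(\lambda^nD\phi_\om,\ \lambda^nD\phi_{\om'},\ \lambda^n(\phi_{\om'}(0)-\phi_\om(0))\big).
\]
In the \emph{normalised coordinates} $\lambda^n(x-\phi_\om(0))$ its two pieces are $A_\tau:=LF$ and $B_\tau:=MF+v$. We call $v$ the \emph{offset} and write $\tau+w:=(L,M,v+w)$. Prefixing $\kappa$ shows that every type of a pair is attained by a pair inside $\phi_\kappa F$. Let $\T\subseteq\mathcal L^2\times\R^2$ be the closure of the set of all types of pairs. For $\tau\in\T$, the cells of $A_\tau$ and $B_\tau$ are disjoint.

A \emph{move} consists of initial linear parts $(L,M)$ and a choice of successor for each of the two pieces. There are finitely many moves. Each acts by $(L,M,v)\mapsto(L',M',\lambda v+b)$, where $L'$, $M'$ and $b$ depend only on the move, and it maps elements of $\T$ into $\T$. Fix $R\ge\lambda+2$ so large that $|v|>R$ implies $|\lambda v+b|>R$ for every move. A pair is \emph{close} if $|v|\le R$. The \emph{history} of a close pair is the sequence of its ancestor pairs, starting at the level at which the two words first differ. All of these are close, and the first has one of finitely many types.

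For $\tau\in\T$, we call $z\in A_\tau\cap B_\tau$ a \emph{triple point} of $\tau$ if there are pairs whose types tend to $\tau$, each accompanied by a third piece of the same level, such that the distance of the third piece from $z$ tends to $0$ in normalised coordinates.

\begin{lem}\label{lem:triple}
Every $\tau\in\T$ has at most countably many triple points.
\end{lem}

\begin{proof}
We first show that each $x\in F$ is the endpoint of a path which otherwise lies in $O$. Choose base points $x_1,\dots,x_q$, one in each component of $O$. For all $i$ and $j$, fix a path in $O$ from a base point $x_{f_i(j)}$ to $\phi_i(x_j)$. Let $i_1i_2\cdots$ be a code of $x$. By K\"onig's lemma there are indices $j_n$ with $f_{i_{n+1}}(j_{n+1})=j_n$ for all $n\ge0$. The images under $\phi_{i_1\cdots i_n}$ of the paths from $x_{j_n}$ to $\phi_{i_{n+1}}(x_{j_{n+1}})$ fit together to form the required path.

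By compactness, each triple point lies in a set $L'F+b$ whose cell is disjoint from the cells of $A_\tau$ and $B_\tau$. It is accessible from a component of each of the three cells. If there were uncountably many triple points, we could find three of them for which the first components coincide, the second components coincide, and the third components share a rational point. Uniting the third components, we obtain three disjoint domains with three common accessible boundary points. In each domain, join an interior point to these three points by arcs which are otherwise disjoint. This embeds the graph $K_{3,3}$ in the plane, which is impossible.
\end{proof}

Fix a constant $R'$ which is large in terms of $R$, $\lambda$ and $\mathcal E$.

\begin{defn}
Let $(\om,\om')$ be a close pair of level $n$, and let $\Delta$ be the open disc of radius $R'\lambda^{-n}$ about $\phi_\om(0)$. The pair is \emph{screened} by a line $\ell$ with normal in $\mathcal E$ if the pieces $P,P'$ of some pair in its history satisfy the following.
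\begin{enumerate}
\item No other piece of their level meets $\Delta$.
\item The sets $P\cap\Delta$ and $P'\cap\Delta$ lie in opposite closed half-planes bounded by $\ell$.
\item One of $P$ and $P'$ contains $\ell\cap\Delta$.
\end{enumerate}
\end{defn}

A screen passes within $R\lambda^{-n}$ of the centre of $\Delta$. It is inherited by close successor pairs, because their discs lie in $\Delta$. Let $\mathcal N(n)$ be one plus the number of types of close unscreened pairs of level at most $n$.

\begin{prop}\label{prop:growth}
We have $\mathcal N(n)\le\ee^{o(n)}$.
\end{prop}

The proof occupies the next three subsections.

\subsection{Paths and Entropy}

Let $\Omega$ be the compact space of \emph{paths} $\xi=(\tau_n,\alpha_n)_{n\in\mathbb Z}$, where $\tau_n=(L_n,M_n,v_n)\in\T$, $|v_n|\le R$, and $\alpha_n$ is a move taking $\tau_n$ to $\tau_{n+1}$. Let $\sigma$ be the left shift. The moves $\alpha_0,\alpha_1,\dots$ select nested subpieces of $A_{\tau_0}$ and of $B_{\tau_0}$, which shrink to a common point $z(\xi)$. A point lies in boundedly many pieces of each level, so $\tau_0$ and $z(\xi)$ determine $(\alpha_n)_{n\ge0}$ up to finitely many possibilities.

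Suppose that Proposition \ref{prop:growth} fails. Then there is a $\beta>0$ such that, for infinitely many $n$, we can choose $\ee^{\beta n}$ or more histories of unscreened pairs which consist of exactly $n$ moves, start with the same type and end with distinct types. No pair in these histories is screened. Extend their sequences of types and moves arbitrarily to two-sided sequences, keeping the offsets bounded by $R$. Let $P_n$ be the uniform distribution on the resulting sequences, and let $\mu$ be a weak accumulation point of $\mu_n:=n^{-1}\sum_{s=0}^{n-1}P_n\circ\sigma^{-s}$. This is a shift-invariant probability measure on $\Omega$.

\begin{lem}\label{lem:entropy}
For all $k\ge1$, the conditional Shannon entropy satisfies $H_\mu(\tau_k\mid\tau_0)\ge\beta k$.
\end{lem}

\begin{proof}
Given $\tau_0$, knowing $\tau_k$ is equivalent to knowing $\zeta:=(L_k,M_k,v_k-\lambda^kv_0)$, which is a function of $\alpha_0,\dots,\alpha_{k-1}$. Applying the chain rule along each residue class modulo $k$ and adding gives
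\[
k\beta n\le kH_{P_n}(\tau_n)\le\sum_{s=0}^{n-k}H_{P_n}(\tau_{s+k}\mid\tau_s)+Ck^2.
\]
Conditional entropy is concave in the joint distribution, so $H_{\mu_n}(\zeta\mid\tau_0)\ge\beta k-o(1)$. This bound remains true if we condition only on a finite partition of the values of $\tau_0$. For partitions with $\mu$-null boundaries it passes to $\mu$. Refining the partition completes the proof.
\end{proof}

Let $I_k(\xi)$ be minus the logarithm of the conditional probability of the value $\tau_k(\xi)$ given $\tau_0(\xi)$. Call a Borel set $E\subseteq\Omega$ \emph{thin} if $I_k/k\to0$ in measure on $E$. Null sets and countable unions of thin sets are thin. Since $\tau_k$ has at most $C^k$ values given $\tau_0$, the functions $I_k/k$ are uniformly integrable. By Lemma \ref{lem:entropy}, we will therefore have a contradiction once we show that \emph{$\Omega$ is thin}. We use two sufficient conditions for a set $E$ to be thin.
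\begin{itemize}
\item[(A)] For each $\tau$, the set $\{z(\xi)\mid\xi\in E,\ \tau_0=\tau\}$ is countable.
\item[(B)] For every $\eta>0$ and all large $k$ there are sets $S_k(\tau)$ of at most $\ee^{\eta k}$ types such that $\mu\{\xi\in E\mid\tau_k\notin S_k(\tau_0)\}\le\eta$.
\end{itemize}
Under (A), for almost every $\xi\in E$ the sequence $(\alpha_n)_{n\ge0}$ is an atom of its conditional distribution given $\tau_0$, so $I_k(\xi)$ is bounded. For (B), note that $\mu\{\tau_k\in S_k(\tau_0),\ I_k>2\eta k\}\le\ee^{-\eta k}$.

A \emph{detour} of $\xi$ on the time interval $[s,t)$ is a sequence of $t-s$ moves which takes $\tau_s$ to $\tau_t+\lambda^tw$ for some $w\ne0$. We call $w$ its \emph{defect} and $t$ its \emph{end}. Moves act affinely on offsets, and a detour restores the linear parts. Hence detours on disjoint intervals can be taken one after another. If they have defects $w_1,\dots,w_m$ and ends at most $t$, this gives
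\begin{equation}\label{eq:add}
\tau_t+\lambda^t(w_1+\dots+w_m)\in\T.
\end{equation}
Let $K_k(\xi)$ be the set of offsets $v$ with $|v|\le R$ for which $(L_k,M_k,v)$ can be reached from $\tau_0$ in $k$ moves. Given $\tau_0$, there are boundedly many possibilities for this set. We note the following consequence of the definitions.
\begin{itemize}
\item[($*$)] If $v\in K_k(\xi)$ and $v-v_k$ has scale $j$, then $j\ge-C$, and $\sigma^{k+j}\xi$ has a detour on $[-k-j,-j)$ whose defect $\lambda^j(v-v_k)$ has scale $0$.
\end{itemize}

\subsection{Sets without a Straight Side}

In this subsection we assume that $F$ has no straight side.

\begin{lem}\label{lem:noslide}
Let $X$ and $Y$ each be a nonempty union of sets $LF+b$, $L\in\mathcal L$, with pairwise disjoint cells, and let $w\ne0$. It is impossible that, for all $t\ge0$, the cells of $X$ are disjoint from those of $Y+tw$ and $(X,Y+tw)$ is realisable in every disc.
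\end{lem}

\begin{proof}
Suppose otherwise, and put $Y':=Y+w$. The unions are uniformly locally finite. The hypotheses are preserved when $X$ and $Y$ are translated together, and also under limits, by a diagonal argument. So we may assume that the distance between $X$ and $Y'$ is attained.

Assume first that it is positive, and let $\mathcal P\subseteq X\times Y'$ be the closed set of pairs attaining it. The two points of such a pair are the only feet in $X\cup Y'$ of their midpoint. By Lemma \ref{lem:faces} (ii) they lie in a locally finite union of faces. No face contains a segment, so $\mathcal P$ has topological dimension zero. Hence there is a bounded open set $Q\subset\R^4$ which meets $\mathcal P$ and whose boundary misses $\mathcal P$. Let $X_m$ and $Y_m$ realise $(X,Y')$ in a large disc, and let $(x_m,y_m)$ minimise $|x-y|$ on $(X_m\times Y_m)\cap\overline Q$. Along a subsequence these pairs converge to some $(x,y)\in\mathcal P\cap Q$, so they are local minima for large $m$. A point of $h_m(F)$ in the closed disc with diameter $[x_m,y_m]$ is then close to $x$ or to $y$, and by minimality it equals $x_m$ or $y_m$. Thus $F$ has a neck, a contradiction.

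Now let $z\in X\cap Y'$. Subdivide the pieces of $X$ and of $Y'$, and let $O_1$ and $O_2$ be the unions of the cells of those subpieces which contain $z$. If the subdivision is so fine that $\diam(O_1\cup O_2)<|w|$, then $O_1\cap(O_2+tw)=\varnothing$ for all real $t$. By Lemma \ref{lem:sep}, near $z$ the sets $X$ and $Y'$ lie in opposite closed half-planes bounded by $\ell:=z+\R w$. Near $z$, both $X\cap\ell$ and $Y'\cap\ell$ are thus finite unions of faces, and so are nowhere dense in $\ell$. Orient $\ell$ by $w$. Arbitrarily close to $z$ there are a point $q\in X\cap\ell$ at which a gap of $X\cap\ell$ ends and a point $q'\in Y'\cap\ell$ at which a gap of $Y'\cap\ell$ begins. Lemma \ref{lem:gap}, applied to $X$ and $Y'+q-q'$, contradicts realisability for some $t$ close to $1$.
\end{proof}

Let $T$ be the set of paths for which $z(\xi)$ is a triple point of $\tau_0$. It is thin by Lemma \ref{lem:triple} and (A). Passing to successors shows that $T\subseteq\sigma^{-1}T$, so $T$ is invariant up to a null set. For $\rho>0$ let $\Omega^\rho$ be the set of paths such that no pair with type within $\rho$ of $\tau_0$, and with the same linear parts, has a third piece within $\rho$ of $z(\xi)$ in normalised coordinates. These sets increase to $\Omega\setminus T$ as $\rho\to0$.

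\begin{lem}\label{lem:fewdetours}
For every $\rho>0$ there is an $m$ such that no path $\xi$ has $m$ detours on disjoint intervals, each with a defect of scale $0$ and an end $t\le-m$ satisfying $\sigma^t\xi\in\Omega^\rho$.
\end{lem}

\begin{proof}
Suppose that there is such a path for every $m$, and let $-j\le-m$ be the latest of its $m$ ends. Along a subsequence we can select $m'\to\infty$ of the detours so that their defects converge uniformly to a vector $w\ne0$. Choose integers $n\to\infty$ with $\lambda^n=o(m')$. Magnify the two pieces of $\tau_{-j}$ by $\lambda^{j-n}$, placing $z(\sigma^{-j}\xi)$ at the origin. They become unions of sets $LF+b$ with disjoint cells, and along a further subsequence they converge to such unions $X$ and $Y$.

Given $t\ge0$, let $u$ be the sum of $\lfloor t\lambda^n\rfloor$ of the selected defects. Then $\lambda^{-n}u\to tw$ and $\lambda^{-j}u\to0$. By \eqref{eq:add}, $\tau_{-j}+\lambda^{-j}u$ lies in $\T$, so it is approximated arbitrarily well by types of pairs inside $\phi_\kappa F$. Since $\sigma^{-j}\xi\in\Omega^\rho$, after magnification these pairs have no third piece within distance $\rho\lambda^{j-n}\to\infty$ of the origin. Hence $(X,Y+tw)$ is realisable in every disc and has disjoint cells. This contradicts Lemma \ref{lem:noslide}.
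\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth} if $F$ has no straight side]
Fix $\rho$, and let $E_{k,j}$ be the set of paths with $\sigma^{-j}\xi\in\Omega^\rho$ which have a detour on $[-k-j,-j)$ with a defect of scale $0$. By ($*$) and the invariance of $\mu$,
\[
\int_{\sigma^{-k}\Omega^\rho}D(v_k,K_k)\dd\mu\le C+\sqrt k+\int\#\{j\ge\sqrt k\mid\xi\in E_{k,j}\}\dd\mu(\xi).
\]
By Lemma \ref{lem:fewdetours}, the last integrand is at most $mk$ for $k\geq m^2$. For each fixed $\xi$ it vanishes for all large $k$, since otherwise we could select infinitely many of these detours on disjoint intervals. By dominated convergence the right side is $o(k)$. Moreover, the measure of $(\Omega\setminus T)\setminus\sigma^{-k}\Omega^\rho$ does not depend on $k$ and tends to $0$ with $\rho$. So $D(v_k,K_k)/k\to0$ in measure on $\Omega\setminus T$. By Lemma \ref{lem:count} (i) and (B), the set $\Omega\setminus T$ is thin. Hence $\Omega$ is thin.
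\end{proof}

\subsection{Sets with a Straight Side}

Now assume that $F$ has a straight side. Call $\tau\in\T$ \emph{sliding} if there is a $w\ne0$ with $\tau+tw\in\T$ for all $t\in\R$. Let $S$ be the closed set of paths for which $\tau_0$ is sliding.

\begin{lem}\label{lem:sliding}
The set $\Omega\setminus S$ is thin.
\end{lem}

\begin{proof}
Let $\Gamma(\xi)$ be the set of nonzero limits of defects along sequences of detours of $\xi$ whose ends tend to $-\infty$. Then $\Gamma(\sigma\xi)=\lambda\Gamma(\xi)$. For a linear functional $f\neq0$ with rational coefficients, let $\Omega_f$ be the invariant Borel set of paths such that $f>0$ on $\Gamma(\xi)$.

Let $\beta_j$ be the measure of the set of $\xi\in\Omega_f$ which have a detour with end at most $-j$ and with a defect $w$ of scale $0$ satisfying $f(w)\le0$. These sets decrease to the empty set, so $\beta_j\to0$. By Lemma \ref{lem:faces} (iv) and Lemma \ref{lem:count} (iii), the scales of differences in $K_k(\xi)$ lie in a set $J_k\subset[-C,\infty)$ which is independent of $\xi$ and has $O(k)$ elements. By ($*$),
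\[
\int_{\Omega_f}D^f(v_k,K_k)\dd\mu\le\sum_{j\in J_k}\beta_j=o(k).
\]
For $b=o(k)$ and $\#J=O(k)$, the bound in Lemma \ref{lem:count} (ii) is $\ee^{o(k)}$. So $\Omega_f$ is thin by (B).

It remains to show that almost every $\xi$ outside all the sets $\Omega_f$ lies in $S$. For each $f$, some shift of $\xi$ has a vector of scale $0$ with $f\le0$ in its set $\Gamma$. By Poincar\'e recurrence, almost surely the same holds for $\sigma^n\xi$ for infinitely many $n>0$. So $\Gamma(\xi)$ contains arbitrarily short vectors with $f\le0$. Let $\Lambda$ be the compact set of limits of $w/|w|$ as $w\to0$ in $\Gamma(\xi)$. No linear functional is positive on $\Lambda$. Thus $0\in\conv\Lambda$, and the convex cone generated by $\Lambda$ contains a line. By \eqref{eq:add} and the closedness of $\T$, we have $\tau_0+u\in\T$ for every finite sum $u$ of elements of $\Gamma(\xi)$, with repetitions allowed. The closure of the set of these sums contains the cone. Hence $\tau_0$ is sliding.
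\end{proof}

\begin{lem}\label{lem:screen}
The set $S$ is thin.
\end{lem}

\begin{proof}
We verify (A) for the intersection of $S$ with the support of $\mu$. Let $\tau$ slide in the direction $w$, and write $A:=A_\tau$ and $B:=B_\tau$. By Lemma \ref{lem:sep}, $A\cap B$ lies on finitely many lines parallel to $w$, and near each of them the two cells lie on opposite sides. Let $\ell$ be one of these lines and put $Z:=\partial(A\cap\ell)\cap\partial(B\cap\ell)$.

Every accumulation point $z$ of $Z$ is a triple point. Indeed, otherwise $(A,B+tw)$ would be realisable in a fixed disc about $z$ for all small $|t|$. Both $A\cap\ell$ and $B\cap\ell$ have bounded gaps arbitrarily close to $z$. Translating $B$ so that the beginning of one of its gaps meets the end of a gap of $A\cap\ell$, we contradict Lemma \ref{lem:gap}. By Lemma \ref{lem:triple}, $Z$ is therefore countable.

So all but countably many $z\in A\cap B\cap\ell$ are not triple points and are interior points, in $\ell$, of $A\cap\ell$ or of $B\cap\ell$. It suffices to show that a path $\xi$ with $\tau_0=\tau$ and with such a point $z=z(\xi)$ lies outside the support of $\mu$. We treat the case of $B\cap\ell$; the other is symmetric. Choose a disc $\Delta_0$ about $z$ such that $\ell\cap\Delta_0\subseteq B$, such that in $\Delta_0$ the cell of $A$ lies above $\ell$ and the cell of $B$ below it, and such that no pair with type near $\tau$ has a third piece meeting $\Delta_0$.

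Consider a pair of type $\tau+u$ with $u$ small. In $\frac34\Delta_0$, its second piece contains $\ell+u$ and lies on or below this line. Subdivide $A$ to a fixed level whose cells are much smaller than $\Delta_0$. Each point of $A\cap\frac12\Delta_0$ is in the closure of a component of one of these cells. This component lies in $\frac34\Delta_0$ and misses $B+u$, so it lies on one side of $\ell+u$. It also lies above $\ell$ and contains a disc of a fixed radius, because $O$ has finitely many components. Hence it lies above $\ell+u$ if $u$ is small enough. Thus $A\cap\frac12\Delta_0$ lies on or above $\ell+u$.

Choose $k$ so that $(R'+1)\lambda^{-k}$ is less than the radius of $\frac12\Delta_0$. We have shown that a close pair obtained by the moves $\alpha_0,\dots,\alpha_{k-1}$ of $\xi$ from a pair with type near $\tau$ is screened. The histories defining $\mu_n$ contain no screened pair. So a fixed open neighbourhood of $\xi$ has $\mu_n$-measure at most $k/n$, and hence $\mu$-measure zero.
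\end{proof}

By Lemmas \ref{lem:sliding} and \ref{lem:screen}, $\Omega$ is thin in this case as well. This completes the proof of Proposition \ref{prop:growth}.

\subsection{Proof of Proposition \ref{prop:models}}

To each screened pair of level $n$ assign a screen inherited from the first screened pair in its history. Let $n_0$ be the level of that pair and $e$ a unit normal of the screen. We claim that the \emph{normal data} $(L,M,e,\langle v,e\rangle)$ of screened pairs of level $n$ take at most $Cn\mathcal N(n)$ values. The type at level $n_0$ takes at most $C\mathcal N(n)$ values. For $n_0\le j\le n$ let $a_j\in[0,R]$ be the normalised distance between the projections to $\R e$ of the two pieces of level $j$. As the pieces are separated by the screen, $a_{j+1}=\lambda a_j+g_j$ with $g_j$ in a fixed finite subset of $[0,\infty)$. Since $a_n\le R$, we have $g_j=0$ for $j<n-C$. So $a_n-\lambda^{n-n_0}a_{n_0}$ takes boundedly many values. Together with $L$, $M$, $e$ and the order of the two pieces, $a_n$ determines $\langle v,e\rangle$. This proves the claim.

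Now let $z$ be as in the proposition, and consider the boundedly many pieces of level $n$ which contain a foot of $z$. Any two of them form a close pair. Near $z$, the function $d$ is the distance to their union.

All screens of these pairs are parallel. For otherwise, as $R'$ is large, two screens $\ell_1$ and $\ell_2$ would cross at a point inside both of their discs $\Delta_1$ and $\Delta_2$. Let $P_i,P_i'$ be the pieces in the definition of $\ell_i$, numbered so that the level of $P_2$ is at least that of $P_1$. By (i), the piece containing $\ell_2\cap\Delta_2$ is a subpiece of $P_1$ or of $P_1'$. By (ii), it cannot cross $\ell_1$ in $\Delta_1$.

Consider one of the pairs with a screen $\ell$ and disc $\Delta$. The open disc of radius $d(z)$ about $z$ misses $\ell\cap\Delta\subseteq F$, so its intersection with $\Delta$ lies on one side of $\ell$. Let $P$ be the piece of the pair on the other side. Its foot lies on $\ell$. Hence $\ell$ supports $P$ and is tangent to the disc about $z$ at this foot. For $x$ near $z$ we thus have
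\[
d(x)\le\dist(x,\ell)\le\dist(x,P).
\]
So we may replace $P$ by $\ell$ without changing the distance function near $z$. We do this for every piece which arises in this way.

No two of the remaining pieces form a screened pair. Choose one of them as a reference piece, or any of the original pieces if none remains. The position of every other remaining piece relative to it is given by an unscreened type. Each line supports its piece and is parallel to all the screens. Its position is therefore determined, up to boundedly many choices, by the unscreened type or by the normal data of the pair which its piece forms with the reference piece. Up to translation we obtain at most $(Cn\mathcal N(n))^C=\ee^{o(n)}$ configurations.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:osc} and of Corollary \ref{cor}}\label{sec:proofs}

\subsection{Exceptional Radii}

For a point $z$ outside a closed set $Y$, let $\theta(z)\in[0,\pi]$ be the largest angle at $z$ between two of its feet. This function is upper semicontinuous. Call $z$ a \emph{simple corner} if near $z$ we have $\dist(\cdot,Y)=\min(d_1,d_2)$, where each $d_i$ is the distance to a point or to a line, $d_1(z)=d_2(z)$, and the two gradients at $z$ are linearly independent. A simple corner has exactly two feet, and $0<\theta(z)<\pi$.

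\begin{lem}\label{lem:radii}
Let $F$ have no neck, and let $Y\in\mathcal Y_n$ and $\rho\ge1/4$. Let $E$ be the set of values $\dist(z,Y)\in[\rho/2,2\rho]$ at points $z$ which are not simple corners and whose set of feet has diameter in $[1,\lambda]$. For small $\eta>0$, the $\eta\rho$-neighbourhood of $E$ has length at most $C\eta^{(1-s)/4}\rho$, uniformly in $n$, $Y$ and $\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:faces}, the feet of all points at distance at least $1/10$ from $Y$ lie in boundedly many sets $Z_j\subseteq Y\cap\ell_j$. Here $\ell_j$ is a line, and $Z_j$ is either the whole line or a face of a subpiece of a fixed level. Put $t:=\eta^{1/4}$. Let $z$ be as in the statement, and let $r:=\dist(z,Y)$.

\textsc{Case 1:} Some $Z_j$ contains a foot $x$ of $z$, and the projection of $z$ to $\ell_j$ is within $t$ of $\partial Z_j$. Then $x$ is within $2t$ of $\partial Z_j$, and $u:=(z-x)/r$ is within $Ct/\rho$ of a unit normal of $\ell_j$. Using Lemma \ref{lem:faces} (iii), we sort these points into $Ct^{-s}$ classes such that two members of a class have the same $j$, the same normal and feet with $|x-x'|\le Ct$. Let primes refer to a second member of the class of $z$. Choose a foot $y$ of $z$ with $1/2\le|y-x|\le\lambda$. Then
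\[
2r\langle y-x,u\rangle=|y-x|^2,\qquad2r'\langle y-x',u'\rangle\le|y-x'|^2.
\]
Since $x-x'$ is parallel to $\ell_j$, the two inner products differ by at most $Ct/\rho$. Hence $r'/r\le1+Ct$. By symmetry, the radii of one class lie in an interval of length $Ct\rho$.

\textsc{Case 2:} Otherwise, for each $Z_j$ containing a foot, the projection of $z$ lies in the interior of $Z_j$ or in a gap of length greater than $2t$. Call the lines $\ell_j$ and the endpoints of all such gaps \emph{sites}. There are at most $C/t$ of them. Near $z$, the distance to $Y$ is the minimum of the distances to some distinct sites, all at distance $r$ from $z$. As $z$ has at least two feet and is not a simple corner, one of the following occurs.
\begin{itemize}
\item Two of these sites have antipodal feet. Then $r$ is half of their distance.
\item Three of them have distinct feet. Then $(z,r)$ solves three quadratic equations, whose Jacobian is invertible because three distinct unit vectors are affinely independent. By B\'ezout's theorem, the three sites allow at most eight such solutions.
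\item A point and a line have the same foot, and a third site has a different foot. The discs tangent to the line at that point from one side are nested, so the three sites allow at most two values of $r$.
\end{itemize}
Thus Case 2 yields at most $Ct^{-3}$ radii. The length in question is therefore at most $C(t^{1-s}+t^{-3}\eta)\rho$, as required.
\end{proof}

\subsection{Proof of Part (ii) of Theorem \ref{thm:osc}}

Suppose that $p\in\mathcal C^4$. By Lemmas \ref{lem:neck} and \ref{lem:comp}, $F$ has no neck and $1<\delta<2$. With $\partial$ denoting the derivative in $t=\ln r$, we have
\[
-V_0''(r)=r^{-\delta}q(\ln r),\qquad q:=-(\partial+2-\delta)(\partial+1-\delta)p\in\mathcal C^2.
\]
The mean of the periodic function $q$ is $(2-\delta)(\delta-1)$ times that of $p$. So at a maximum point $t_0$ of $q$,
\begin{equation}\label{eq:max}
q(t_0)>0\qquad\text{and}\qquad q''(t_0)\le0.
\end{equation}

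\textsc{Step 1: Choice of an interval.} Let $\e\to0$ through the values $\ee^{t_0}\lambda^{-j}$, $j\in\mathbb N$, and put $\eta:=\e^{\gamma/5}$ and $\theta_0:=\eta^2$. Consider the points with $d(z)\in[\e/2,2\e]$ and $\theta(z)\ge\theta_0$ which are not simple corners. Their sets of feet have diameter between $c\theta_0\e$ and $4\e$, so only levels $n\le C|\ln\e|$ occur in Proposition \ref{prop:models}. Apply Lemma \ref{lem:radii} with $\rho=\lambda^n\e$. The $\eta\e$-neighbourhood of the set of their radii has length at most $\e^{-o(1)}\eta^{(1-s)/4}\e=o(\e)$. Hence there is a $t_\e=\ln\e+o(1)$ such that, with
\[
I:=\{r\mid|\ln r-t_\e|\le\eta/2\},
\]
every point with $d(z)\in I$ and $\theta(z)\ge\theta_0$ is a simple corner.

Fix a smooth $\psi\ge0$ with integral $1$ and compact support in $(-1/2,1/2)$, and put $\psi_\e(t):=\eta^{-1}\psi((t-t_\e)/\eta)$. For a distribution $u$ on the interior of $I$ and for $i\in\{0,2\}$, define
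\[
\Lambda_i(u):=\int\psi_\e^{(i)}(t)\,\ee^{\delta t}u(\ee^t)\dd t.
\]
By \eqref{eq:asym} and integration by parts,
\begin{equation}\label{eq:test}
\Lambda_i(-V'')=\int\psi_\e\,q^{(i)}\dd t+O(\e^\gamma\eta^{-4})\longrightarrow q^{(i)}(t_0).
\end{equation}

\textsc{Step 2: The second derivative of the volume.} Put $\Psi(\theta):=2\tan(\theta/2)-\theta$. Let $G\subset F$ be finite, with parallel sets $G_r$ and parallel volume $V_G$. Then $V_G'(r)=rA(r)$, where $A(r)$ is the total angle of the circular arcs bounding $G_r$. The function $A$ is continuous. For all but finitely many $r$, elementary trigonometry and the Gauss--Bonnet formula give
\[
rA'(r)=-\sum2\tan(\theta/2),\qquad A(r)=2\pi\chi(G_r)+\sum\theta.
\]
Here $\chi$ is the Euler characteristic, and the sums run over the corners of $G_r$. This yields the classical formula (compare \cite{Har})
\begin{equation}\label{eq:GB}
-V_G''(r)=-2\pi\chi(G_r)+\sum\Psi(\theta).
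\end{equation}

Keep $\e$ fixed and let $G$ run through a sequence converging to $F$. Limits of feet in $G$ are feet in $F$. The number $\chi(G_r)$ can change only at the radius of a point which lies in the convex hull of its feet. For $F$ there is no such point with radius in $I$, since it would have $\theta\geq2\pi/3$ and would not be a simple corner. By compactness the same holds for $G$ close to $F$. So $a_G:=-2\pi\chi(G_r)$ is constant on $I$.

The set $G_r$ contains $F_{\e/4}$, and each of its components meets $F$. Hence $a_G\ge-o(\e^{-\delta})$ by Lemma \ref{lem:comp}. On the other hand, $a_G\le-V_G''$ by \eqref{eq:GB}. Applying $\Lambda_0$ and using \eqref{eq:test} and $V_G\to V$, we get $a_G\le C\e^{-\delta}$ for $G$ close to $F$. We may thus assume that $a_G$ converges to a number $a\ge-o(\e^{-\delta})$. Since $A$ is nonincreasing, $A(r)\le2V_G(r)/r^2$, and so
\begin{equation}\label{eq:angles}
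\sum\theta=A(r)+a_G\le C\e^{-\delta}\qquad\text{on }I.
\end{equation}

Let $\widetilde\Psi(\theta):=\Psi(\theta)\varphi(\theta/\theta_0)$, where $\varphi$ is a fixed smooth function with values in $[0,1]$ which vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. By \eqref{eq:angles}, replacing $\Psi$ by $\widetilde\Psi$ lowers the sum in \eqref{eq:GB} by at most $C\theta_0^2\e^{-\delta}$. For $r\in I$ define
\[
g(r):=a+\sum_{z\colon d(z)=r}\widetilde\Psi(\theta(z)).
\]
The points with $d(z)\in I$ and $\theta(z)\ge\theta_0$ form a compact set of simple corners. Near each of them, the points with $\theta>0$ form a single smooth curve parametrised by $d$. So the sum is finite and $g$ is smooth.

For almost every $r\in I$, the sum of $\widetilde\Psi(\theta)$ over the corners of $G_r$ converges to the sum in $g(r)$. Indeed, corners of $G_r$ with $\theta\ge2\theta_0$ accumulate only at points $z$ with $d(z)=r$ and $\theta(z)\ge2\theta_0$. On a small disc about such a point, the distance to $G$ is the minimum of the distances $d^1$ and $d^2$ to the parts of $G$ near the two feet of $z$. On this disc, $(d^1,d^2)$ differs from a fixed invertible linear map by a map with small Lipschitz constant, and its value at $z$ tends to $(r,r)$. Hence it takes the value $(r,r)$ exactly once. This gives one corner of $G_r$, whose angle tends to $\theta(z)$. All other corners in the disc have angles less than $\theta_0$. The convergence is bounded, by \eqref{eq:angles} and because the angles stay away from $\pi$.

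We conclude that $0\le-V''-g\le C\theta_0^2\e^{-\delta}$ as distributions on the interior of $I$. Also, the bound \eqref{eq:angles} holds for the sum of the angles which contribute to $g$. As $\theta_0^2\eta^{-2}\to0$, \eqref{eq:test} gives
\begin{equation}\label{eq:g}
\Lambda_0(g)\to q(t_0),\qquad\Lambda_0\big((\partial+\delta)^2g\big)=\Lambda_2(g)\to q''(t_0).
\end{equation}

\textsc{Step 3: The differential inequality.} Follow a simple corner as $r$ varies. Between two lines its angle is constant. Between a line and a point at distance $h$ from it, $\sin^2(\theta/2)=h/(2r)$. Between two points at distance $h$, $\sin(\theta/2)=h/(2r)$. Thus, locally, $\sin(\theta/2)$ is a constant multiple of $\ee^{-\nu t}$ with $\nu\in\{0,\frac12,1\}$. The derivative of $x(1-x^2)^{-1/2}-\arcsin x$ is $x^2(1-x^2)^{-3/2}$. Hence $\Psi(\theta)=\sum_{j\ge1}b_j\sin^{2j+1}(\theta/2)$ with all $b_j>0$, and
\[
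(\partial+\delta)^2\Psi(\theta)=\sum_{j\ge1}\big(\delta-(2j+1)\nu\big)^2\,b_j\sin^{2j+1}(\theta/2)\ge0.
\]
Since $1<\delta<2$, the squared factor is at least $1/4$ for all $j\ge2$. So for every small fixed $\theta_1>0$ there is a $c_1\in(0,1)$ such that $(\partial+\delta)^2\Psi(\theta)\ge c_1\Psi(\theta)$ whenever $\theta\ge\theta_1$.

For $\theta\le3\theta_0$ we have $|(\partial+\delta)^2\widetilde\Psi(\theta)|\le C\theta_0^2\theta$. By \eqref{eq:angles}, these corners contribute $o(\e^{-\delta})$ to $(\partial+\delta)^2g$, and the corners with $\theta<\theta_1$ contribute at most $C\theta_1^2\e^{-\delta}$ to $g$. Finally, $\delta^2a\ge c_1a-o(\e^{-\delta})$. Altogether,
\[
(\partial+\delta)^2g\ge c_1\big(g-C\theta_1^2\e^{-\delta}\big)-o(\e^{-\delta})\qquad\text{on }I,
\]
with $C$ independent of $\theta_1$. Applying $\Lambda_0$ and using \eqref{eq:g}, we obtain $q''(t_0)\ge c_1(q(t_0)-C\theta_1^2)$. For small $\theta_1$ this contradicts \eqref{eq:max}.\qed

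\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite{Gat}, every nonlattice self-similar set satisfying the open set condition is Minkowski measurable. In the lattice case, Theorem \ref{thm:osc} shows that $\e^{\delta-2}V(\e)$ has lower limit $\min p$ and upper limit $\max p>\min p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the second fractal curvature measure existed, then $\e^{\delta-2}V(\e)$ would converge. The same holds for the first one, because $V(\e)=\int_0^\e\mathcal H^1(\partial F_r)\dd r$, see \cite{RW}. Both are excluded by Theorem \ref{thm:osc}. By \eqref{eq:asym}, the integral $\int_0^1\e^{s-3}V(\e)\dd\e$ differs from
\[
\big(1-\lambda^{\delta-s}\big)^{-1}\int_{-\ln\lambda}^0\ee^{(s-\delta)t}p(t)\dd t
\]
by a function which is holomorphic for $\operatorname{Re}s>\delta-\gamma$. Its poles on $\operatorname{Re}s=\delta$ therefore correspond to the nonzero Fourier coefficients of $p$. There are infinitely many of these, since $p\notin\mathcal C^4$.
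\end{proof}

\begin{thebibliography}{FHOR15}

\bibitem[DK{\"O}+13]{DKO} A.~Deniz, \c S.~Ko\c cak, Y.~\"Ozdemir, A.~Ratiu and A.~E.~\"Ureyen, \emph{On the Minkowski measurability of self-similar fractals in $\R^d$}, Turkish J. Math. \textbf{37} (2013), 830--846.

\bibitem[Fal95]{Fal} K.~J.~Falconer, \emph{On the Minkowski measurability of fractals}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1115--1124.

\bibitem[FHOR15]{FHOR} J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson and J.~C.~Robinson, \emph{On the Assouad dimension of self-similar sets with overlaps}, Adv. Math. \textbf{273} (2015), 188--214.

\bibitem[FL25]{FL1} U.~Freiberg and J.~Lippold, \emph{A family of non Minkowski measurable fractals in $\R^2$}, arXiv:2506.02640.

\bibitem[FL26]{FL2} U.~Freiberg and J.~Lippold, \emph{The regular $n$-flake dust in $\R^2$ is not Minkowski measurable}, arXiv:2607.00690.

\bibitem[Gar63]{Gar} A.~M.~Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. \textbf{13} (1963), 1159--1169.

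\bibitem[Gat00]{Gat} D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem[Har64]{Har} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem[Hoc14]{Hoc} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem[Ken92]{Ken} R.~Kenyon, \emph{Rigidity of planar tilings}, Invent. Math. \textbf{107} (1992), 637--651.

\bibitem[KK10]{KK} M.~Kesseb\"ohmer and S.~Kombrink, \emph{Fractal curvature measures and Minkowski content for one-dimensional self-conformal sets}, arXiv:1012.5399.

\bibitem[KPW16]{KPW} S.~Kombrink, E.~P.~J.~Pearse and S.~Winter, \emph{Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable}, Math. Z. \textbf{283} (2016), 1049--1070.

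\bibitem[KW20]{KW} S.~Kombrink and S.~Winter, \emph{Lattice self-similar sets on the real line are not Minkowski measurable}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 221--232.

\bibitem[Lap93]{Lap} M.~L.~Lapidus, \emph{Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture}, Ordinary and partial differential equations IV, Pitman Res. Notes Math. Ser. \textbf{289}, Longman, 1993, 126--209.

\bibitem[LP93]{LP} M.~L.~Lapidus and C.~Pomerance, \emph{The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums}, Proc. London Math. Soc. \textbf{66} (1993), 41--69.

\bibitem[LPW13]{LPW} M.~L.~Lapidus, E.~P.~J.~Pearse and S.~Winter, \emph{Minkowski measurability results for self-similar tilings and fractals with monophase generators}, Contemp. Math. \textbf{600} (2013), 185--203.

\bibitem[LR{\v Z}17]{LRZ} M.~L.~Lapidus, G.~Radunovi\'c and D.~\v Zubrini\'c, \emph{Fractal zeta functions and fractal drums}, Springer, 2017.

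\bibitem[LvF06]{LvF} M.~L.~Lapidus and M.~van Frankenhuijsen, \emph{Fractal geometry, complex dimensions and zeta functions}, Springer, 2006.

\bibitem[RW10]{RW} J.~Rataj and S.~Winter, \emph{On volume and surface area of parallel sets}, Indiana Univ. Math. J. \textbf{59} (2010), 1661--1685.

\bibitem[Sch94]{Sch} A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem[Sta76]{Sta} L.~L.~Stach\'o, \emph{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) \textbf{38} (1976), 365--374.

\bibitem[SW99]{SW} R.~S.~Strichartz and Y.~Wang, \emph{Geometry of self-affine tiles I}, Indiana Univ. Math. J. \textbf{48} (1999), 1--23.

\bibitem[Win08]{Win} S.~Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008), 1--66.

\end{thebibliography}
\end{document}
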